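\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vect}{\mathcal{V}ect_k}
\newcommand{\dev}{\mathbf{2Vect}_k}
\newcommand{\repg}{\mathbf{Rep}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\homs}{\mathcal{H}om}
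\newcommand{\ends}{\mathcal{E}nd}
\newcommand{\aut}{\mathbb{A}\mathrm{ut}_{\otimes}}
\newcommand{\Galg}{G^{\mathrm{alg}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{On the forgetful 2-functor of an arbitrary 2-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be any 2-group, $k$ any field, and $\om$ the forgetful 2-functor on the representations of $\G$ in Kapranov and Voevodsky 2-vector spaces over $k$. An abelian group $\Lambda$ of weights of $\G$ is defined and computed in terms of cohomology. It is then shown that the category of pseudonatural endomorphisms of $\om$ is a product, indexed by $\Lambda$, of copies of the category of finite dimensional modules over the algebra $R$ of representative functions on $\pi_0(\G)$. We deduce that $\om$ is representable if and only if $\Lambda$ is finite and $R$ is finite dimensional. Finally, the homotopy groups of the 2-group of symmetric monoidal automorphisms of $\om$ are computed. As a consequence, an essentially finite 2-group is recovered from $\om$ if and only if every nonzero scalar has $e$ distinct $e$-th roots in $k$, where $e$ is the exponent of $\pi_1(\G)$. Over an algebraically closed field, only 2-groups with profinite homotopy groups can be recovered.
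\end{abstract}

\maketitle

\section{Introduction}

The part of a group $G$ which is visible in its finite dimensional linear representations is encoded in the forgetful functor $\omega$ to vector spaces, and this functor is governed by the algebra $R$ of representative functions on $G$ (see \cite{HM57,DM82,JS91}). The endomorphisms of $\omega$ form the linear dual of $R$. Its monoidal automorphisms are the $k$-points of the proalgebraic completion $\Galg=\Spec R$. It is representable precisely when $R$ is finite dimensional. These three facts need no hypothesis on the group or on the field $k$. For a finite group they say that $\omega$ is represented by the regular representation and that $G$ can be recovered from $\omega$.

What becomes of them when $G$ is replaced by a 2-group $\G$, and vector spaces by the 2-vector spaces of Kapranov and Voevodsky \cite{KV94}? The representations in question were classified by Elgueta \cite{E07}. In \cite[Section 7]{E11} he proved that, if $\G$ is essentially finite and $k$ is algebraically closed of characteristic zero, the forgetful 2-functor
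$$
\om:\repg(\G)\to\dev
$$
is represented by the regular representation. Hence its category of endomorphisms $\ends(\om)$ is the 2-vector space $\vect^{\Gg}$ of functors on the underlying groupoid $\Gg$ of $\G$. He also proposed to recover $\G$ from the monoidal automorphisms of $\om$. Under the same hypotheses, Huang and Zhang \cite{HZ23} proved that $\G$ is indeed the 2-group $\aut(\om)$ of symmetric monoidal automorphisms of $\om$. Green \cite{Gr23} obtained a reconstruction theorem for fusion 2-categories with a fiber 2-functor. There is also a theory of semisimple 2-categories over general fields \cite{De23}, and a Tannaka duality for stacks based on sheaves of large categories \cite{St23}. Both use other coefficients than those considered here.

The arguments of \cite{E11,HZ23,Gr23} depend on finiteness and semisimplicity. Without them, neither the regular representation nor the categories of intertwiners need be 2-vector spaces, and the Yoneda lemma no longer computes $\ends(\om)$. The purpose of this paper is to prove the analogs of the three classical facts for {\it every} 2-group and {\it every} field.

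Put $G=\pi_0(\G)$ and $M=\pi_1(\G)$. Besides $R$, the answer involves a single new invariant, the {\it weight group} $\Lambda$ of $\G$. When $G$ is finite it is the group of characters of $M$. In general there is an exact sequence
$$
0\to\varinjlim_U H^2(U,k^*)/B(U)\to\Lambda\to\varinjlim_U\Hom(M,k^*)^U\to\varinjlim_U H^3(U,k^*).
$$
Here $U$ runs over the subgroups of finite index of $G$, the subgroup $B(U)$ consists of the classes of finite dimensional projective representations of $U$, and the last map is given by the Postnikov invariant. Our main result (Theorems~\ref{thm_end} and \ref{thm_repr}) is that
$$
\ends(\om)\ \simeq\ \prod_{\lambda\in\Lambda}R\text{-mod},
$$
and that $\om$ is representable if and only if $\Lambda$ is finite and $R$ is finite dimensional. In particular, $\om$ is representable for all essentially finite 2-groups over all fields. It is also representable for some infinite groups, such as the finitary alternating group.

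We next prove (Theorem~\ref{thm_aut}) that $\pi_1(\aut(\om))\cong\Hom(\Lambda,k^*)$ and that there is an exact sequence
$$
1\to\Ext(\Lambda,k^*)\to\pi_0(\aut(\om))\to\Galg(k)\to 1.
$$
This contains the duality theorem of \cite{HZ23} and shows how far it extends. We find the exact class of fields over which a given essentially finite 2-group is recovered (Theorem~\ref{thm_finite}). Over an algebraically closed field we give a criterion for an arbitrary 2-group to be recovered. It implies that a countable 2-group is recovered if and only if it is essentially finite and the characteristic does not divide $|M|$ (Theorem~\ref{thm_closed}).

The method is to replace the regular representation by a category of {\it representative functors} $\Gg\to\vect$. This categorifies the construction of $R$ from matrix coefficients, in the form in which it is used in Tannaka duality \cite{JS91}. The weights are modelled on the connected components of a semisimple 2-category, introduced by Douglas and Reutter \cite{DR18}, with a simple object marked in each representation.

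\medskip
\noindent{\bf Outline of the paper.} Section 2 collects the definitions and elementary facts we need. Section 3 introduces the weight group and computes it. Section 4 is the technical heart of the paper. There we define the category of representative functors, show that $\ends(\om)$ is its dual, and determine its structure. The theorems on endomorphisms and representability are proved in Section 5, and those on monoidal automorphisms in Section 6. A last section states a question which we leave open.

\medskip
\noindent{\bf Notation and terminology.} Unless otherwise stated, $k$ is an arbitrary field and $\G$ an arbitrary 2-group, without topology. We write $\Gg$ for its underlying groupoid, $G$ and $M$ for its homotopy groups, and $\alpha\in Z^3(G,M)$ for a normalized cocycle representing its Postnikov invariant \cite{BL04}. The 2-group is {\it essentially finite} if $G$ and $M$ are finite. An object of $\Gg$ and its class in $G$ are denoted by the same letter. A group $G$ regarded as a discrete 2-group is written $G[0]$, and an abelian group $M$ regarded as a one-object 2-group is written $M[1]$. The objects of $\vect$, all $G$-modules except $M$, and the objects of $R$-mod are finite dimensional over $k$. Vertical composition of natural transformations is denoted by a dot and whiskering by juxtaposition. We abbreviate $\repg_{\dev}(\G)$ to $\repg(\G)$.

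\section{Review on the linear representations of a 2-group}

\subsection{2-vector spaces}
A {\it 2-vector space} is a $k$-linear category equivalent to $\vect^n$ for some $n\geq0$, called its rank. With $k$-linear functors and natural transformations they form the 2-category $\dev$. A natural transformation between $k$-linear functors on a 2-vector space amounts to an arbitrary choice of components on representatives of the simple objects. By semisimplicity, for every morphism $x$ there is a morphism $r$ with $xrx=x$.

The tensor product $\Vv\boxtimes\Vv'$ represents $k$-bilinear functors, and its simple objects are the $V\boxtimes V'$ with $V,V'$ simple. Put $\Vv^\vee=\homs_k(\Vv,\vect)$. Then $\Vv^\vee\boxtimes\Vv'^\vee\simeq(\Vv\boxtimes\Vv')^\vee$, and we have the following double duality.
\begin{itemize}
\item[(D)] Sending $K$ to $(\xi,X)\mapsto\xi(KX)$ is an equivalence from $\homs_k(\Vv,\Vv')$ to the category of $k$-bilinear functors $\Vv'^\vee\times\Vv\to\vect$.
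\end{itemize}
Indeed, both sides are the category of matrices of vector spaces of the appropriate size.

\subsection{Representations and intertwiners}
A {\it representation} $\Fb=(\Vv,F)$ of $\G$ is a 2-vector space $\Vv$ with a monoidal functor $F$ from $\G$ to its $k$-linear self-equivalences. Its dimension is the rank of $\Vv$. We write $gX$ for $F(g)X$. The group $G$ permutes the finitely many isomorphism classes of simple objects of $\Vv$.

An {\it intertwiner} $H:\Fb\to\Fb'$ is a $k$-linear functor with isomorphisms $\Phi_H(g):F'(g)H\Rightarrow HF(g)$ which are natural and multiplicative in $g$. A {\it 2-intertwiner} is a natural transformation commuting with these isomorphisms. They form a strict 2-category $\repg(\G)$, with hom-categories $\homs_\G(\Fb,\Fb')$, and $\om(\Fb)=\Vv$ is a 2-functor (see \cite{E07}). The diagonal action on $\Vv\boxtimes\Vv'$ makes $\repg(\G)$ and $\om$ symmetric monoidal. The unit is the trivial representation $\Ii$ on $\vect$.

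Every $G$-module $E$ defines an intertwiner $T_E:\Fb\to\Fb$. Its functor is $E\otimes-$, and $\Phi_{T_E}(g)$ is given by the action of $g$ on $E$. Every intertwiner $\Ii\to\Ii$ is isomorphic to one of these. For $v\in E$, let $\iota_v:\id\Rightarrow T_E$ be the natural transformation $v\otimes-$.

For intertwiners $H,H':\Fb\to\Fb'$, let $\Nat(H,H')$ be the finite dimensional space of {\it all} natural transformations between the underlying functors. Since $F(g)$ is an equivalence, for $\theta\in\Nat(H,H')$ there is a unique $g\theta\in\Nat(H,H')$ such that
\begin{equation}\label{action}
(g\theta)_{gX}=\Phi_{H'}(g)_X\circ F'(g)(\theta_X)\circ\Phi_H(g)_X^{-1}\qquad\text{for all }X.
\end{equation}

\begin{lem}\label{basic}
\begin{itemize}
\item[(i)] Formula \eqref{action} makes $\Nat(H,H')$ a $G$-module, whose invariants are the 2-intertwiners. If $\theta_X=0$ then $(g\theta)_{gX}=0$.
\item[(ii)] For every submodule $E\subset\Nat(H,H')$ there is a 2-intertwiner $\ev:HT_E\Rightarrow H'$ such that $\ev\cdot(H\iota_\theta)=\theta$ for all $\theta\in E$.
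\item[(iii)] The category $\homs_\G(\Fb,\Fb')$ has finite direct sums, kernels and cokernels, computed on the underlying functors. In particular, idempotents split in it.
\item[(iv)] Every intertwiner $H$ has a left adjoint $H^L$ in $\repg(\G)$.
\end{itemize}
\end{lem}
\begin{proof}
Naturality of $\Phi$ shows that $g\theta$ depends only on the class of $g$, and multiplicativity shows that we have an action. The rest of (i) is read off from \eqref{action}. The same formula shows that the action respects vertical and horizontal compositions and that $g\iota_v=\iota_{gv}$. Hence $\sigma\mapsto(v\mapsto\sigma\cdot(H\iota_v))$ is an isomorphism of $G$-modules
$$
\Nat(HT_E,H')\cong\Hom_k(E,\Nat(H,H')).
$$
The inclusion of $E$ is an invariant element of the right hand side, which gives (ii). Part (iii) holds because composition with an equivalence is exact.

For (iv), the functor $H$ has a $k$-linear left adjoint $H^L$. The mates of the isomorphisms $\Phi_H(g)$ are invertible because $F(g)$ and $F'(g)$ are equivalences. They make $H^L$ an intertwiner for which the unit and counit are 2-intertwiners. This is Kelly's doctrinal adjunction \cite{Ke74}.
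\end{proof}

\subsection{Endomorphisms of $\om$}\label{def_end}
A pseudonatural endomorphism $u$ of $\om$ consists of a $k$-linear functor $u_\Fb:\Vv\to\Vv$ for each representation and an isomorphism $u_H:u_{\Fb'}H\Rightarrow Hu_\Fb$ for each intertwiner, such that
\begin{itemize}
\item[(E1)] $u_{\id}=\id$ and $u_{JH}=(Ju_H)\cdot(u_JH)$ for composable intertwiners $H,J$;
\item[(E2)] $u_{H'}\cdot(u_{\Fb'}\sigma)=(\sigma u_\Fb)\cdot u_H$ for every 2-intertwiner $\sigma:H\Rightarrow H'$.
\end{itemize}
We write $uX$ for $u_\Fb X$, and $u_{H,X}$ for the component of $u_H$ at $X$. A {\it modification} $u\to u'$ is a family of natural transformations $u_\Fb\Rightarrow u'_\Fb$ commuting with the $u_H$ and $u'_H$. This defines the $k$-linear category $\ends(\om)$. There is a functor $\Gg\to\ends(\om)$, $g\mapsto\hat g$, where $\hat g_\Fb=F(g)$ and $\hat g_H=\Phi_H(g)$.

A {\it symmetric monoidal structure} on $u$ consists of natural isomorphisms $\mu_{X,X'}:uX\boxtimes uX'\to u(X\boxtimes X')$, for all pairs of representations, and an isomorphism $\mu_0:k\to u_\Ii(k)$. Omitting the canonical isomorphisms of $\boxtimes$, the axioms are as follows (cf.\ \cite[Chapter 2]{SP11}).
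\begin{itemize}
\item[(M1)] $u_{H\boxtimes H'}\circ\mu=(H\boxtimes H')(\mu)\circ(u_H\boxtimes u_{H'})$ for all intertwiners $H,H'$.
\item[(M2)] If $A$, $S$ and $N$ are the associativity, symmetry and left unit intertwiners, then
\begin{gather*}
u_A\circ\mu\circ(1\boxtimes\mu)=A(\mu\circ(\mu\boxtimes1)),\\
u_S\circ\mu_{X',X}=S(\mu_{X,X'}),\qquad u_N=N(\mu\circ(\mu_0\boxtimes1)),
\end{gather*}
and similarly for the right unit.
\end{itemize}
A modification is monoidal if it commutes with $\mu$ and $\mu_0$. The symmetric monoidal endomorphisms whose components are equivalences, together with the invertible monoidal modifications, form a 2-group $\aut(\om)$ under composition. The functor $g\mapsto\hat g$ lifts to a morphism of 2-groups $\G\to\aut(\om)$. We call $\G$ {\it reconstructible over $k$} if this morphism is an equivalence.

\subsection{Representative functions}\label{repr_functions}
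Let $R\subset k^G$ be the Hopf algebra of the functions $g\mapsto x(gy)$, where $E$ is a $G$-module, $y\in E$ and $x\in E^*$. The affine group scheme $\Galg=\Spec R$ has the same finite dimensional representations as $G$. Thus an algebra homomorphism $\gamma:R\to k$, that is, an element of $\Galg(k)$, acts on each $E$ by an operator $\gamma_E$, and it is determined by these operators \cite{DM82}. If all $G$-modules have finite image, $\Galg(k)$ is the profinite completion $\widehat G$.

Any finitely many elements of $R$ are regular functions on an algebraic quotient group $\Gamma$ of $\Galg$. If $k$ is algebraically closed, the map $\Galg(k)\to\Gamma(k)$ is surjective \cite[III, \S3, 7.6]{DG70}.

\section{The weights of a 2-group}

\subsection{Definition}
A {\it marked representation} is a pair $(\Fb,V)$ with $V$ a simple object of $\om(\Fb)$. We write $(\Fb,V)\sim(\Fb',V')$ if $V'$ is a direct summand of $HV$ for some intertwiner $H:\Fb\to\Fb'$.

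\begin{lem}
The relation $\sim$ is an equivalence relation, and its classes form an abelian group under $[\Fb,V]+[\Fb',V']=[\Fb\boxtimes\Fb',V\boxtimes V']$.
\end{lem}
\begin{proof}
Reflexivity and transitivity are clear. Symmetry follows from Lemma~\ref{basic}(iv), because $\Hom(H^LV',V)\cong\Hom(V',HV)$. The sum is well defined since intertwiners can be tensored. It is associative and commutative, with zero $[\Ii,k]$. Finally, $\G$ acts on $\Vv^{op}$, and the hom-functor is an intertwiner $\Vv^{op}\boxtimes\Vv\to\Ii$ which sends $V\boxtimes V$ to $k$. This gives inverses.
\end{proof}

\begin{defn}
The class of $(\Fb,V)$ is called the {\it weight} of $V$. The group of all weights is denoted by $\Lambda=\Lambda_k(\G)$.
\end{defn}

The underlying 2-vector space of every representation decomposes as $\Vv=\bigoplus_\lambda\Vv_\lambda$, where $\Vv_\lambda$ is spanned by the simple objects of weight $\lambda$. Intertwiners preserve this decomposition.

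\subsection{Cohomological description}
For a subgroup $U\subset G$, let $\G_U$ be the full sub-2-group of $\G$ with objects those whose class lies in $U$. A 1-dimensional representation of $\G_U$ is a monoidal functor $\G_U\to k^*[1]$. It is given by a $U$-invariant character $\chi:M\to k^*$ and a normalized cochain $c\in C^2(U,k^*)$ with $\partial c=\chi\circ\alpha|_U$. Two such pairs are equivalent if and only if they have the same $\chi$ and their cochains differ by a coboundary (cf.\ \cite{E07}). Hence the group $P(U)$ of their equivalence classes fits in an exact sequence
\begin{equation}\label{PU}
0\to H^2(U,k^*)\to P(U)\to\Hom(M,k^*)^U\xrightarrow{\ \chi\mapsto[\chi\circ\alpha]\ }H^3(U,k^*).
\end{equation}

Let $B(U)\subset H^2(U,k^*)$ be the set of classes of the cocycles of nonzero finite dimensional projective representations of $U$. Tensor products and duals show that it is a subgroup. An intertwiner from $(\chi,c)$ to $(\chi',c')$ is a vector space with automorphisms $\Phi(g)$. If the space is nonzero, naturality of $\Phi$ means that $\chi=\chi'$, and multiplicativity means that $\Phi$ is a projective representation whose cocycle is the ratio of $c$ and $c'$. Therefore {\it two 1-dimensional representations are joined by a nonzero intertwiner if and only if they agree in $P(U)/B(U)$.}

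\begin{prop}\label{weights}
There is an isomorphism $\Lambda\cong\varinjlim_UP(U)/B(U)$, where $U$ runs over the subgroups of finite index of $G$ and the transition maps are restrictions. Consequently, there is an exact sequence
$$
0\to\varinjlim_U H^2(U,k^*)/B(U)\to\Lambda\to\varinjlim_U\Hom(M,k^*)^U\to\varinjlim_U H^3(U,k^*).
$$
The image $\chi_\lambda\in\Hom(M,k^*)$ of $\lambda$ is the character by which $M$ acts on any simple object of weight $\lambda$. If $G$ is finite, then $\Lambda\cong\Hom(M,k^*)$.
\end{prop}
\begin{proof}
Let $(\Fb,V)$ be marked, and let $U$ be a subgroup of finite index fixing the class of $V$. The multiples of $V$ form a 1-dimensional representation $\tau_V$ of $\G_U$, which is a direct summand of the restriction of $\Fb$. Suppose that $V'$ is a summand of $HV$, and take $U$ fixing both $V$ and $V'$. The inclusion of $\tau_V$, followed by $H$ and by the projection onto $\tau_{V'}$, is a nonzero intertwiner. Hence $[\Fb,V]\mapsto[\tau_V]$ is a well defined map to the colimit, and it is clearly additive.

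Suppose that $[\tau_V]=0$. Then for some $U$ there is a nonzero intertwiner $\Ii\to\tau_V$ of representations of $\G_U$. In other words, a nonzero multiple $Y$ of $V$ has a $\G_U$-equivariant structure. The induced object $\bigoplus_{s\in G/U}sY$ is then $\G$-equivariant. It defines an intertwiner $\Ii\to\Fb$ whose value at $k$ contains $V$, so $V$ has weight zero. This proves injectivity.

For surjectivity we use induced representations (cf.\ \cite{GK08} for groups). Given a 1-dimensional representation $\tau$ of $\G_U$, consider the functors $\eta:\Gg\to\vect$ equipped with isomorphisms $\eta(h\otimes g)\cong\tau(h)\eta(g)$, for $h$ in $\G_U$, which are natural in $h,g$ and multiplicative in $h$. Evaluation at representatives of the cosets $Ug$ shows that they form a 2-vector space of rank $[G:U]$. The 2-group $\G$ acts on it by right translations. If $V$ is the simple object supported on $U$, evaluation at the unit object gives $\tau_V\simeq\tau$.

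The exact sequence is the filtered colimit of the sequences \eqref{PU}, divided by $B(U)$. If $G$ is finite, the colimit is the term with $U=1$.
\end{proof}

\subsection{Some examples}

\begin{ex}\label{ex_torus}
Let $\G=\Z^n[0]$ and $k=\C$. Then $H^2(U,\C^*)=\Hom(\wedge^2U,\C^*)$. Taking determinants shows that $B(U)$ is a torsion group, and a class of order $d$ vanishes on $dU$. Since $\C^*/\mu_\infty$ is a rational vector space, where $\mu_\infty$ is the group of roots of unity, we get
$$
\Lambda\cong(\C^*/\mu_\infty)^{n(n-1)/2}.
$$
\end{ex}

\begin{ex}\label{ex_alt}
Let $\G=A_\infty[0]$, where $A_\infty$ is the union of the finite alternating groups, and suppose that $k$ is not of characteristic 2. The group $A_\infty$ is simple and contains $(\Z/2)^n$ for all $n$, so all its finite dimensional representations are trivial. Thus $R=k$ and there are no proper subgroups of finite index. Applying this to the action by conjugation on the endomorphisms of a projective representation gives $B(A_\infty)=0$. The group is perfect with Schur multiplier $\Z/2$ \cite{Sc11}. Hence $\Lambda\cong\Z/2$.
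\end{ex}

\begin{ex}\label{ex_padic}
Let $\G=\Z_p[0]$, with $\Z_p$ the group of $p$-adic integers, and let $k$ be finite, so that $k^*\cong\Z/m$. Every subgroup $U$ of finite index is isomorphic to $\Z_p$. We have $\Ext(U,\Z/m)=0$ because $U$ is torsion free, and $\Hom(\wedge^2U,\Z/m)=0$ because $U/mU$ is cyclic. Hence $H^2(U,k^*)=0$ and $\Lambda=0$.
\end{ex}

\section{The category of representative functors}

\subsection{Coefficients and arrows}
A {\it coefficient} is a triple $c=(\Fb,\xi,X)$, where $\Fb=(\Vv,F)$ is a representation, $\xi\in\Vv^\vee$ and $X\in\Vv$. An {\it arrow} $a:c\to c'=(\Fb',\xi',X')$ is a triple $(H,x,y)$ consisting of an intertwiner $H:\Fb\to\Fb'$, a morphism $x:HX\to X'$ and a natural transformation $y:\xi\Rightarrow\xi'H$. The composite of $(H,x,y)$ and $(J,x',y')$ is
$$
(JH,\ x'\circ J(x),\ (y'H)\cdot y).
$$
For $u\in\ends(\om)$ we put $\la u,c\ra=\xi(uX)$, and we define $\la u,a\ra$ as the composite
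$$
\xi(uX)\xrightarrow{\ y_{uX}\ }\xi'(HuX)\xrightarrow{\ \xi'(u_{H,X}^{-1})\ }\xi'(uHX)\xrightarrow{\ \xi'(ux)\ }\xi'(uX').
$$
It is natural with respect to modifications. By (E1) and the naturality of $u_J$ and $y'$, it respects composition of arrows. By (E2), for every 2-intertwiner $\sigma:H\Rightarrow H'$ we have
\begin{equation}\label{rule}
\la u,(H,x\circ\sigma_X,y)\ra=\la u,(H',x,(\xi'\sigma)\cdot y)\ra .
\end{equation}

Let $a_i=(H_i,x_i,y_i)$, $i=1,2$, be parallel arrows. Applying \eqref{rule} to the projections of $H_1\oplus H_2$ shows that the arrow $(H_1\oplus H_2,(x_1,x_2),(y_1,y_2))$ induces $\la u,a_1\ra+\la u,a_2\ra$ for all $u$. Scalar multiples are obtained by scaling $x$.

We call an arrow {\it plain} if $H$ is an identity. The {\it slide} along $H$ is the arrow
$$
s_H=(H,\id,\id):(\Fb,\xi'H,X)\to(\Fb',\xi',HX).
$$
Every arrow is the composite of a plain arrow, a slide and a plain arrow. Slides are natural with respect to plain arrows in the variables $\xi'$ and $X$, and $s_{JH}=s_Js_H$.

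Taking $u=\hat g$, a coefficient $c$ gives a functor
$$
m_c:\Gg\to\vect,\qquad m_c(g)=\xi(gX),
$$
and an arrow $a$ gives a natural transformation $m_a:m_c\Rightarrow m_{c'}$.

\begin{defn}
The {\it category of representative functors} of $\G$ is the $k$-linear category $\Oo$ whose objects are the coefficients and whose morphisms $c\to c'$ are the natural transformations $m_c\Rightarrow m_{c'}$ of the form $m_a$.
\end{defn}

Thus there is a faithful functor $m:\Oo\to\vect^\Gg$. It is not full in general, just as not every function on $G$ is representative.

\begin{lem}\label{slides}
Slides are invertible in $\Oo$.
\end{lem}
\begin{proof}
Let $\eta:\id\Rightarrow HH^L$ and $\epsilon:H^LH\Rightarrow\id$ be the unit and counit given by Lemma~\ref{basic}(iv). Consider the arrow
$$
b=(H^L,\epsilon_X,\xi'\eta):(\Fb',\xi',HX)\to(\Fb,\xi'H,X).
$$
Then $bs_H=(H^LH,\epsilon_X,\xi'\eta H)$. By \eqref{rule} with $\sigma=\epsilon$ and a triangle identity, this arrow induces the identity. Since $m_{s_H}$ is invertible in $\vect^\Gg$, its inverse is $m_b$.
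\end{proof}

Put $c\otimes c'=(\Fb\boxtimes\Fb',\xi\boxtimes\xi',X\boxtimes X')$ and $\one=(\Ii,\id,k)$. There are canonical isomorphisms $m_{c\otimes c'}\cong m_c\otimes m_{c'}$. Under them, $m_a\otimes m_{a'}$ is induced by the arrow $(H\boxtimes H',x\boxtimes x',y\boxtimes y')$. The associativity, unit and symmetry constraints of $\vect^\Gg$ are induced by the slides along the corresponding intertwiners of $\repg(\G)$, composed with canonical plain isomorphisms. Hence $\Oo$ is a symmetric monoidal category and $m$ is a symmetric monoidal functor. The coherence axioms hold in $\Oo$ because $m$ is faithful.

\subsection{Duality between $\Oo$ and $\ends(\om)$}
The next statement says that the endomorphisms $\hat g$ are dense in $\ends(\om)$. It is what replaces the Yoneda lemma.

\begin{prop}\label{density}
If $a$ is an arrow with $m_a=0$, then $\la u,a\ra=0$ for all $u\in\ends(\om)$.
\end{prop}
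\begin{proof}
Let $a=(H,x,y)$. Precomposing with the plain arrows given by the inclusions of the simple summands of $X$, we may assume that $X=V$ is simple. Choose $r:X'\to HV$ with $xrx=x$. The arrows $a$ and $(H,rx,y)$ are obtained from each other by composing with plain arrows, so we may also assume that $X'=HV$. Then $x=\theta_V$ for a unique $\theta\in\Nat(H,H)$ which vanishes on all simple objects not isomorphic to $V$. Put
$$
\theta^u=u_{H,V}\circ u(\theta_V)\circ u_{H,V}^{-1}\ \in\End(HuV).
$$
Up to the isomorphism $\xi'(u_{H,V})$, the map $\la u,a\ra$ is $\xi'(\theta^u)\circ y_{uV}$.

For $u=\hat g$ we have $\theta^u=(g\theta)_{gV}$ by \eqref{action}. The hypothesis therefore says that the natural transformation $(\xi'(g\theta))\cdot y$ vanishes at $gV$. It also vanishes at the other simple objects, because $g\theta$ does. So if $E\subset\Nat(H,H)$ is the $G$-submodule generated by $\theta$, then
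\begin{equation}\label{vanish}
(\xi'\theta')\cdot y=0\qquad\text{for all }\theta'\in E.
\end{equation}

Now let $u$ be arbitrary. By Lemma~\ref{basic}(ii) we can write $\theta=\ev\cdot(H\iota)$, where $\iota=\iota_\theta$ and $\ev$ is a 2-intertwiner. Using in turn (E2), (E1) and the naturality of $u_H$, we get
\begin{align*}
u_{H,V}\circ u(\theta_V)&=\ev_{uV}\circ u_{HT_E,V}\circ u(H\iota_V)\\
&=\ev_{uV}\circ H(u_{T_E,V})\circ u_{H,T_EV}\circ u(H\iota_V)\\
&=\ev_{uV}\circ H(z)\circ u_{H,V},
\end{align*}
where $z=u_{T_E,V}\circ u(\iota_V):uV\to E\otimes uV$. Choose a basis $\theta_1,\dots,\theta_n$ of $E$ and write $z=\sum_i\theta_i\otimes z_i$ with $z_i\in\End(uV)$. Then $\theta^u=\sum_i(\theta_i)_{uV}\circ H(z_i)$. By the naturality of $y$ and \eqref{vanish},
$$
\xi'(\theta^u)\circ y_{uV}=\sum_i\big((\xi'\theta_i)\cdot y\big)_{uV}\circ\xi(z_i)=0.
$$
This proves the proposition.
\end{proof}

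Applying this to the difference of two parallel arrows, we see that $\la u,a\ra$ depends only on $m_a$. Hence $\la u,-\ra$ is a $k$-linear functor $\Oo\to\vect$.

\begin{prop}\label{duality}
The assignment $u\mapsto\la u,-\ra$ is a $k$-linear equivalence
$$
\ends(\om)\simeq\homs_k(\Oo,\vect).
$$
It induces an equivalence between the category of symmetric monoidal endomorphisms of $\om$, with monoidal modifications, and the category of $k$-linear symmetric monoidal functors $\Oo\to\vect$, with monoidal natural transformations.
\end{prop}
\begin{proof}
Consider a family of linear maps $\la u,c\ra\to\la u',c\ra$. By (D), it is natural for plain arrows if and only if it is induced by natural transformations $u_\Fb\Rightarrow u'_\Fb$, and these are then unique. Naturality for the slides says exactly that they form a modification. Since plain arrows and slides generate $\Oo$, our functor is fully faithful.

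Let $t:\Oo\to\vect$ be $k$-linear. For each $\Fb$, the plain arrows make $(\xi,X)\mapsto t(\Fb,\xi,X)$ a $k$-bilinear functor. By (D), we may choose a $k$-linear functor $u_\Fb$ and a natural isomorphism $t(\Fb,\xi,X)\cong\xi(u_\Fb X)$. The maps
$$
t(s_H):\xi'(Hu_\Fb X)\to\xi'(u_{\Fb'}HX)
$$
are natural in $\xi'$ and $X$, and they are invertible by Lemma~\ref{slides}. By (D) again, they are equal to $\xi'(u_{H,X}^{-1})$ for a unique isomorphism $u_H$. The identities $s_{\id}=\id$ and $s_{JH}=s_Js_H$ give (E1). The relation \eqref{rule} holds in $\Oo$, and it gives (E2). So $u$ is an endomorphism of $\om$, and $t\cong\la u,-\ra$ by construction.

Finally, let $t=\la u,-\ra$. By (D) and the equivalence $\Vv^\vee\boxtimes\Vv'^\vee\simeq(\Vv\boxtimes\Vv')^\vee$, applying $\xi\boxtimes\xi'$ gives a bijection between the families $\mu$ of \S\ref{def_end} and the families of isomorphisms
$$
t(c)\otimes t(c')\to t(c\otimes c')
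$$
which are natural for plain arrows. Also, $\mu_0$ is an isomorphism $k\to t(\one)$. Axiom (M1) is naturality for pairs of slides. The constraints of $\Oo$ are the slides along $A$, $S$ and the unit intertwiners, and $t$ sends them to the maps induced by $u_A^{-1}$, $u_S^{-1}$, and so on. Hence the equations (M2), after applying all tensor products of functors $\xi$, are the associativity, symmetry and unit axioms for $t$. These tensor products detect equality of morphisms, so the two sets of axioms are equivalent. In the same way, a modification commutes with $\mu$ and $\mu_0$ if and only if the associated natural transformation is monoidal.
\end{proof}

\subsection{Structure of $\Oo$}
An arrow $\one\to\one$ may be taken of the form $(T_E,x,y)$, with $x\in E^*$ and $y\in E$. It induces multiplication by the function $g\mapsto x(g^{-1}y)$. Since $R$ is stable under inversion in $G$, it follows that
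$$
\End_\Oo(\one)=R.
$$
Hence $\Oo$ is an $R$-linear category, where $R$ acts by pointwise multiplication, and its tensor product is $R$-bilinear.

For a representation $\Fb$, let $\delta_\Fb=\bigoplus_W\Hom(W,-)\in\Vv^\vee$, where $W$ runs over representatives of the simple objects. To a marked representation we attach the coefficient
$$
L(\Fb,V)=(\Fb,\delta_\Fb,V).
$$
All values of its functor $m_L$ are 1-dimensional. We have $L(\Ii,k)\cong\one$ and
\begin{equation}\label{tensorL}
L(\Fb,V)\otimes L(\Fb',V')\cong L(\Fb\boxtimes\Fb',V\boxtimes V').
\end{equation}
In what follows, direct sums and summands are taken in the Karoubi envelope of $\Oo$, its completion under finite direct sums and splitting of idempotents.

\begin{prop}\label{structure}
Let $L=L(\Fb,V)$ and $L'=L(\Fb',V')$.
\begin{itemize}
\item[(i)] If $V$ and $V'$ have different weights, then $\Hom_\Oo(L,L')=0$.
\item[(ii)] If they have the same weight, then $L'$ is a summand of $L^{\oplus n}$ for some $n$.
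\item[(iii)] $\End_\Oo(L)=R$.
\item[(iv)] Every object of $\Oo$ is a summand of a finite direct sum of objects of the form $L(\Fb,V)$.
\end{itemize}
\end{prop}
\begin{proof}
In case (i), every morphism $HV\to V'$ is zero.

Every $\xi\in\Vv^\vee$ is a summand of a power of $\delta_\Fb$. So $(\Fb,\xi,V)$ is a summand of a power of $L(\Fb,V)$, by means of plain arrows. Decomposing $X$ into simple objects gives (iv).

If $V'$ is a summand of $HV$, then $L'$ is a summand of $(\Fb',\delta_{\Fb'},HV)$. By Lemma~\ref{slides} this object is isomorphic to $(\Fb,\delta_{\Fb'}H,V)$, which is a summand of a power of $L$. This proves (ii).

For (iii), an endomorphism of $L$ is multiplication by some function $f\in k^G$, because $m_L$ has 1-dimensional values. All $f\in R$ occur, since $\Oo$ is $R$-linear. Conversely, let $f$ be an endomorphism of $L$, and choose $V'$ of weight opposite to that of $V$. By \eqref{tensorL} and (ii), there are morphisms $i:L\otimes L'\to\one^{\oplus n}$ and $p:\one^{\oplus n}\to L\otimes L'$ with $pi=\id$. Then $i\circ(f\otimes\id)\circ p$ is a matrix with entries in $R$. Its value at $g$ is $f(g)$ times an idempotent of rank one. So its trace is $f$, and $f\in R$.
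\end{proof}

From now on we fix a marked representation $(\Fb_\lambda,V_\lambda)$ of each weight $\lambda$, and we put $L_\lambda=L(\Fb_\lambda,V_\lambda)$.

\section{Endomorphisms and representability of $\om$}

\subsection{The category $\ends(\om)$}

\begin{thm}\label{thm_end}
For every 2-group $\G$ and every field $k$, the functor $u\mapsto(\la u,L_\lambda\ra)_{\lambda\in\Lambda}$ is a $k$-linear equivalence
$$
\ends(\om)\ \simeq\ \prod_{\lambda\in\Lambda}R\text{\rm-mod}.
$$
\end{thm}
\begin{proof}
By Proposition~\ref{structure}(ii) and (iv), the category $\Oo$ and its full subcategory with objects the $L_\lambda$ have the same Karoubi envelope. Since $\vect$ is additive and its idempotents split, the two categories have equivalent categories of $k$-linear functors to $\vect$. By Proposition~\ref{structure}(i) and (iii), such a functor on the subcategory is a family of finite dimensional $R$-modules indexed by $\Lambda$. Now apply Proposition~\ref{duality}.
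\end{proof}

\subsection{Representability}
We say that $(\Rb,\eta)$, with $\eta\in\om(\Rb)$, is a {\it universal pair} if the functor
$$
\homs_\G(\Rb,\Fb)\to\om(\Fb),\qquad H\mapsto H\eta,
$$
is an equivalence for every $\Fb$. By the bicategorical Yoneda lemma \cite{St80}, $\om$ is representable by $\Rb$ if and only if there is such an $\eta$. In this case $\ends(\om)\simeq\om(\Rb)$ as $k$-linear categories (see \cite[Section 7]{E11}).

Let $K\subset G$ be the intersection of the kernels of all $G$-modules. Then $R$ is an algebra of functions on $G/K$ which separates points. Distinct characters of an algebra are linearly independent. Hence $R$ is finite dimensional if and only if $G/K$ is finite, and then $R=k^{G/K}$.

\begin{thm}\label{thm_repr}
For every 2-group $\G$ and every field $k$ the following are equivalent:
\begin{itemize}
\item[(a)] $\om$ is representable;
\item[(b)] $\ends(\om)$ is a 2-vector space;
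\item[(c)] $G/K$ and $\Lambda$ are finite.
\end{itemize}
Suppose that they hold. Then for each $\lambda$ there is a marked representation $(\Pb_\lambda,W_\lambda)$ of weight $\lambda$ whose simple objects are permuted simply transitively by $G/K$. For any choice of these, $(\bigoplus_\lambda\Pb_\lambda,\bigoplus_\lambda W_\lambda)$ is a universal pair. In particular, $\ends(\om)$ has rank $[G:K]\,|\Lambda|$.
\end{thm}
\begin{proof}
We have just recalled that (a) implies (b). For $\lambda\in\Lambda$ and $g\in G/K$, place in the factor $\lambda$ the 1-dimensional $R$-module given by evaluation at $g$. By Theorem~\ref{thm_end} this gives pairwise non-isomorphic simple objects of $\ends(\om)$. Hence (b) implies (c).

Assume (c). The subgroup $K$ fixes the classes of simple objects of every representation, because they form a basis of a $G$-module. Let $\Qb$ be the permutation representation of $\G$ on $\vect^{G/K}$, with simple objects $e_q$, $q\in G/K$. The intertwiner $\Ii\to\Qb$ which sends $k$ to $\bigoplus_qe_q$ shows that $e_1$ has weight zero. So we can take $W_\lambda=V_\lambda\boxtimes e_1$, and for $\Pb_\lambda$ the subrepresentation of $\Fb_\lambda\boxtimes\Qb$ spanned by the orbit of $W_\lambda$.

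Now let $(\Pb_\lambda,W_\lambda)$ be any marked representation as in the statement, and let $\Fb=(\Vv,F)$ be arbitrary. We claim that
\begin{equation}\label{evaluation}
\homs_\G(\Pb_\lambda,\Fb)\to\Vv_\lambda,\qquad H\mapsto HW_\lambda,
\end{equation}
is an equivalence. For two intertwiners $H,H'$ we have
$$
\Nat(H,H')=\bigoplus_{q\in G/K}\Hom(H(qW_\lambda),H'(qW_\lambda)).
$$
This is a $G$-module, so $K$ acts trivially on it, and $G/K$ permutes the summands simply transitively by \eqref{action}. Hence, in any characteristic, the invariants project isomorphically onto the summand with $q=1$. By Lemma~\ref{basic}(i), the functor \eqref{evaluation} is fully faithful.

By the definition of the weights, every object of $\Vv_\lambda$ is a direct summand of some $HW_\lambda$. The corresponding idempotent lifts to an idempotent 2-intertwiner of $H$, which splits by Lemma~\ref{basic}(iii). So \eqref{evaluation} is essentially surjective. As $\Lambda$ is finite, we conclude that
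$$
\homs_\G\Big(\bigoplus_\lambda\Pb_\lambda,\Fb\Big)\simeq\prod_\lambda\homs_\G(\Pb_\lambda,\Fb)\simeq\prod_\lambda\Vv_\lambda\simeq\Vv.
$$
This composite is evaluation at $\bigoplus_\lambda W_\lambda$, which proves (a) and the remaining assertions.
\end{proof}

\subsection{The regular representation}
In Elgueta's regular representation, $\G$ acts on $\vect^\Gg$ by right translations. This category is not always a 2-vector space, even if $\G$ is essentially finite. Let $\Rb^{d}$ be its full subcategory of those $\eta$ such that, for every $g$, the space $\eta(g)$ is a direct sum of 1-dimensional representations of the automorphism group of $g$. It is stable under right translations. For $\chi\in\Hom(M,k^*)$, let $\eta_\chi$ be the functor with 1-dimensional values which is supported on the class of the unit object and on which $M$ acts through $\chi$.

\begin{cor}\label{cor_regular}
Let $G$ be finite and $k$ arbitrary. Then $\om$ is representable if and only if $\Hom(M,k^*)$ is finite, and in this case $(\Rb^d,\bigoplus_\chi\eta_\chi)$ is a universal pair. In particular, this holds for every essentially finite 2-group over every field.
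\end{cor}
\begin{proof}
We have $K=1$, and $\Lambda=\Hom(M,k^*)$ by Proposition~\ref{weights}. If this group is finite, $\Rb^d$ is a 2-vector space whose simple objects are the translates of the $\eta_\chi$. The group $G$ permutes them freely, since it translates their supports, and $\eta_\chi$ has weight $\chi$. Hence the orbits of the $\eta_\chi$ span representations $\Pb_\chi$ as in Theorem~\ref{thm_repr}.
\end{proof}

When $M$ is finite and $k$ is algebraically closed of characteristic zero, $\Rb^d$ is all of $\vect^\Gg$, and we recover the theorem of \cite{E11} with the same universal object.

\begin{ex}
For $\G=A_\infty[0]$, with $k$ not of characteristic 2, Example~\ref{ex_alt} shows that $\om$ is represented by a representation of dimension 2. It is the sum of $\Ii$ and of the 1-dimensional representation defined by the double cover of $A_\infty$.
\end{ex}

\section{Monoidal automorphisms of $\om$}

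\subsection{The homotopy groups of $\aut(\om)$}

\begin{thm}\label{thm_aut}
Let $\G$ be any 2-group and $k$ any field. The components of every symmetric monoidal endomorphism of $\om$ are equivalences, and every monoidal modification is invertible. There is an isomorphism $\pi_1(\aut(\om))\cong\Hom(\Lambda,k^*)$ and an exact sequence of groups
$$
1\to\Ext(\Lambda,k^*)\to\pi_0(\aut(\om))\to\Galg(k)\to1.
$$
The morphism $\G\to\aut(\om)$ induces the canonical map $G\to\Galg(k)$, and the map $M\to\Hom(\Lambda,k^*)$ which sends $w$ to $\lambda\mapsto\chi_\lambda(w)$.
\end{thm}
\begin{proof}
By Proposition~\ref{duality} we have to study the $k$-linear symmetric monoidal functors $t:\Oo\to\vect$. On $\End_\Oo(\one)=R$ such a functor gives an algebra homomorphism $\gamma:R\to k$. Two functors related by a monoidal natural transformation give the same $\gamma$.

Fix any $\gamma\in\Galg(k)$. Let $\Oo_\gamma$ be the Karoubi envelope of the category with the same objects as $\Oo$ and with spaces of morphisms $\Hom_\Oo(c,c')\otimes_{R,\gamma}k$. It is symmetric monoidal, and the functors $t$ which give $\gamma$ correspond to the $k$-linear symmetric monoidal functors $\Oo_\gamma\to\vect$. By Proposition~\ref{structure}, $\Oo_\gamma$ is semisimple, its simple objects are the $L_\lambda$, and their endomorphisms are scalars. Moreover, if $V$ has weight $\lambda$, then $L(\Fb,V)$ is a summand of a power of $L_\lambda$ with endomorphism algebra $k$, and so it is isomorphic to $L_\lambda$ in $\Oo_\gamma$. Hence \eqref{tensorL} gives $L_\lambda\otimes L_{\lambda'}\cong L_{\lambda+\lambda'}$ in $\Oo_\gamma$.

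Thus the simple objects of $\Oo_\gamma$ form a symmetric 2-group with homotopy groups $\Lambda$ and $k^*$. The symmetry of $L_\lambda\otimes L_\lambda$ is the identity already in $\Oo$, because $m$ is faithful and $m_{L_\lambda}$ has 1-dimensional values. A braided 2-group is determined up to equivalence by its homotopy groups and by the quadratic map given by the self-braidings \cite[Section 3]{JS93}. So ours is equivalent to $\Lambda[0]\times k^*[1]$. It follows that $\Oo_\gamma$ is equivalent, as a $k$-linear symmetric monoidal category, to the category of finite dimensional $\Lambda$-graded vector spaces with its standard constraints.

A $k$-linear symmetric monoidal functor from this category to $\vect$ sends simple objects to lines. Up to isomorphism, it is therefore the functor which forgets the grading, with its monoidal structure multiplied by a normalized symmetric 2-cocycle $z:\Lambda\times\Lambda\to k^*$. A monoidal natural transformation between two such functors is a $k^*$-valued 1-cochain whose coboundary is the ratio of the cocycles. Consequently:
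\begin{itemize}
\item[($*$)] Every $\gamma\in\Galg(k)$ occurs. The isomorphism classes of functors $t$ which give $\gamma$ are permuted simply transitively by $\Ext(\Lambda,k^*)$, acting by multiplication of the monoidal structure by symmetric cocycles. All monoidal natural transformations are invertible, and each $t$ has automorphism group $\Hom(\Lambda,k^*)$.
\end{itemize}

Let $t=\la u,-\ra$. For a simple object $V$, the space $\delta_\Fb(uV)=t(L(\Fb,V))$ is a line, so $uV$ is simple. The projection of $\delta_\Fb$ onto its summand $\Hom(W,-)$ acts on $L(\Fb,V)$ as the characteristic function $f_{W,V}\in R$ of the set $\{g\mid gV\cong W\}$. Therefore $uV\cong W$ if and only if $\gamma(f_{W,V})=1$. For fixed $W$, the $f_{W,V}$ are orthogonal idempotents with sum 1, so this happens for exactly one class $V$. Hence $u_\Fb$ permutes the simple objects and is an equivalence.

It remains to compare the group laws. Identify $u_\Ii$ with the identity by means of $\mu_0$. For $T_E:\Ii\to\Ii$, the isomorphism $u_{T_E}$ is then an automorphism of $E$. The arrow $(T_E,x,y):\one\to\one$ induces the function $g\mapsto x(g^{-1}y)$, and $t$ sends it to $x(u_{T_E}^{-1}y)$. Hence $\gamma_E=u_{T_E}$ for all $E$. It follows that $u\mapsto\gamma$ is a homomorphism and that it sends $\hat g$ to $g$.

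For a normalized symmetric cocycle $z$, let $u^z$ be the identity endomorphism of $\om$ with $\mu_{V,V'}=z(\lambda,\lambda')$ on simple objects of weights $\lambda,\lambda'$. By ($*$), the map $z\mapsto u^z$ induces a bijection from $\Ext(\Lambda,k^*)$ onto the kernel of $u\mapsto\gamma$. It is a homomorphism because $u^zu^{z'}=u^{zz'}$. Likewise, $\varphi\in\Hom(\Lambda,k^*)$ corresponds to the modification of the identity which is multiplication by $\varphi(\lambda)$ on $\Vv_\lambda$. An element $w\in M$ acts on $\Vv_\lambda$ by $\chi_\lambda(w)$, which proves the last assertion.
\end{proof}

\begin{rem}
If the symmetry axiom is dropped from (M2), the same proof gives the same result with $\Ext(\Lambda,k^*)$ replaced by the group cohomology $H^2(\Lambda,k^*)$. Over $\C$, an essentially finite 2-group is therefore recovered from the merely monoidal automorphisms of $\om$ if and only if $M$ is cyclic.
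\end{rem}

\begin{ex}
By Example~\ref{ex_torus}, the 2-group $\aut(\om)$ of $\Z^2[0]$ over $\C$ has the nontrivial group $\Hom(\C^*/\mu_\infty,\C^*)$ as $\pi_1$, although $\Z^2[0]$ is discrete. By Example~\ref{ex_padic}, the infinite 2-group $\Z_p[0]$ is reconstructible over every finite field. Indeed, in that case $\Lambda=0$ and $\Galg(k)=\widehat G=\Z_p$.
\end{ex}

\subsection{Reconstructible 2-groups}

\begin{thm}\label{thm_finite}
Let $\G$ be essentially finite, let $e$ be the exponent of $M$, and let $k$ be any field. Then $\G$ is reconstructible over $k$ if and only if every element of $k^*$ has $e$ distinct $e$-th roots in $k$.
\end{thm}
\begin{proof}
We have $\Galg(k)=G$ and $\Lambda=\Hom(M,k^*)$. By Theorem~\ref{thm_aut}, $\G$ is reconstructible if and only if the map $M\to\Hom(\Hom(M,k^*),k^*)$ is bijective and $\Ext(\Lambda,k^*)=0$. Decomposing $M$ into cyclic groups, we see that the first condition holds if and only if $k^*$ has an element of order $e$. In that case $\Lambda\cong M$. Since $\Ext(\Z/d,k^*)=k^*/(k^*)^d$, the second condition then means that $k^*=(k^*)^e$.
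\end{proof}

For example, there is no condition on $G$ in positive characteristic. On the other hand, $(\Z/2)[1]$ is not reconstructible over the real numbers, although its regular representation is a 2-vector space and represents $\om$.

\begin{thm}\label{thm_closed}
Let $k$ be algebraically closed. A 2-group $\G$ is reconstructible over $k$ if and only if the following two conditions hold:
\begin{itemize}
\item[(i)] every finite dimensional representation of $G$ over $k$ has finite image, and $G\to\widehat G$ is bijective;
\item[(ii)] $\Lambda$ is a torsion group, and $M\to\Hom(\Lambda,k^*)$ is bijective.
\end{itemize}
In this case $G$ and $M$ are profinite groups. In particular, a 2-group whose homotopy groups have cardinality less than the continuum is reconstructible if and only if it is essentially finite and the characteristic of $k$ does not divide $|M|$.
\end{thm}
\begin{proof}
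Since $k^*$ is divisible, $\Ext(\Lambda,k^*)=0$. By Theorem~\ref{thm_aut}, $\G$ is reconstructible if and only if the maps $G\to\Galg(k)$ and $M\to\Hom(\Lambda,k^*)$ are bijective. So (i) and (ii) are sufficient. For their necessity we must show that, if these maps are surjective, then all $G$-modules have finite image and $\Lambda$ is torsion.

Choose an automorphism $\sigma\neq\id$ of $k$ with infinite fixed field. In characteristic zero any nontrivial automorphism will do. In characteristic $p$, extend to $k$ a nontrivial element of $\Z_2\subset\widehat\Z=\mathrm{Gal}(\overline{\mathbb F}_p/\mathbb F_p)$. The fixed field of $\sigma$ is neither finite nor cofinite in $k$. It follows that {\it the graph of $\sigma$ contains no infinite constructible subset $S$ of $k^2$}. Indeed, by Chevalley's theorem the first projection of such an $S$ would be constructible and infinite, hence cofinite. The intersection of $S$ with the diagonal would then give a constructible subset of $k$ differing from the fixed field by a finite set. This is impossible, since constructible subsets of $k$ are finite or cofinite.

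Suppose that some $G$-module has infinite image. Then one of its matrix entries $f\in R$ takes infinitely many values. The function $f'=\sigma\circ f$ is a matrix entry of the conjugate module, so $f'\in R$. By \S\ref{repr_functions} and Chevalley's theorem, the set
$$
S=\{(\gamma(f),\gamma(f'))\mid\gamma\in\Galg(k)\}
$$
is constructible, and it is infinite. If $G\to\Galg(k)$ is surjective, $S$ is contained in the graph of $\sigma$, a contradiction.

Suppose that $\lambda\in\Lambda$ has infinite order. Represent it by a pair $(\chi,c)$ as in Proposition~\ref{weights}, and let $\lambda'$ be the weight of $(\sigma\circ\chi,\sigma\circ c)$. Then $\chi_{\lambda'}=\sigma\circ\chi_\lambda$. Since $k^*$ is divisible, every character of a subgroup of $\Lambda$ extends to $\Lambda$. Hence
$$
S=\{(\varphi(\lambda),\varphi(\lambda'))\mid\varphi\in\Hom(\Lambda,k^*)\}
$$
is the closed subgroup of $(k^*)^2$ defined by the relations between $\lambda$ and $\lambda'$, and its first projection is $k^*$. If $M\to\Hom(\Lambda,k^*)$ is surjective, $S$ is contained in the graph of $\sigma$, again a contradiction.

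Finally, when $\Lambda$ is torsion, $\Hom(\Lambda,k^*)$ is the inverse limit of the duals of the finite subgroups of $\Lambda$, so it is profinite. An infinite profinite group has at least the cardinality of the continuum. The last assertion now follows from Theorem~\ref{thm_finite}.
\end{proof}

\subsection{Representability and finite 2-groups}
We can now say in what sense the finiteness hypothesis of \cite{E11} is necessary. It is a condition on the representation theory of $\G$ rather than on $\G$ itself.

\begin{cor}
Let $k$ be algebraically closed. Then $\om$ is representable if and only if there is a morphism $\G\to\HH$ to an essentially finite 2-group for which restriction $\repg(\HH)\to\repg(\G)$ is a biequivalence. In that case one can take $\HH=\aut(\om)$.
\end{cor}
\begin{proof}
Restriction commutes with the forgetful 2-functors, so the condition is sufficient by Corollary~\ref{cor_regular}. Conversely, let $\om$ be representable and put $\HH=\aut(\om)$. By Theorems~\ref{thm_repr} and \ref{thm_aut}, the groups $\pi_0(\HH)=G/K$ and $\pi_1(\HH)=\Hom(\Lambda,k^*)$ are finite.

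Every representation $\Fb$ of $\G$ is the restriction of the representation $u\mapsto u_\Fb$ of $\HH$. In particular, the restriction map $\Lambda_k(\HH)\to\Lambda$ is surjective. It is bijective because
$$
|\Lambda_k(\HH)|=|\Hom(\pi_1(\HH),k^*)|\leq|\pi_1(\HH)|\leq|\Lambda|.
$$
Since $G\to\pi_0(\HH)$ is surjective, restriction is bijective on 2-intertwiners by Lemma~\ref{basic}(i).

It remains to show that a $\G$-intertwiner $H$ between two representations of $\HH$ is isomorphic to the restriction of an $\HH$-intertwiner. If $V$ is simple, the simple summands of $HV$ have the same weight as $V$ for $\G$, and hence for $\HH$. Taking a finite direct sum, we find an $\HH$-intertwiner $H_0$ such that, for every simple $V$, all simple summands of $HV$ occur in $H_0V$. Let $E=\Nat(H_0,H)$. Then the 2-intertwiner $\ev:H_0T_E\Rightarrow H$ is an epimorphism. Its source is an $\HH$-intertwiner, because $E$ is a $G/K$-module. Applying the same argument to the kernel of $\ev$ presents $H$ as the cokernel of a 2-intertwiner between $\HH$-intertwiners. The conclusion follows from Lemma~\ref{basic}(iii).
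\end{proof}

For instance, over $\C$ the infinite group $A_\infty$ and the one-object 2-group $(\Z/2)[1]$ have biequivalent 2-categories of representations, compatibly with the forgetful 2-functors.

\section{Final remark}

Theorem~\ref{thm_closed} gives a necessary and sufficient condition for reconstruction over an algebraically closed field, but we have not been able to decide whether some uncountable 2-group satisfies it. For discrete 2-groups and $k=\C$ the question is the following. Is there an infinite group $G$, equal to its profinite completion, such that all its finite dimensional complex representations have finite image and $\varinjlim_UH^2(U,\C^*)=0$? Here $U$ runs over the subgroups of finite index, and the cohomology is that of abstract groups. The difficulty is that discontinuous cocycles must be taken into account. Over finite fields, as we have seen, infinite reconstructible 2-groups do exist.

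\begin{thebibliography}{99}

\bibitem{BL04} J.~C. Baez and A.~D. Lauda, {\it Higher-dimensional algebra V: 2-groups}, Theory Appl. Categ. 12 (2004), 423--491.

\bibitem{De23} T.~D. D\'ecoppet, {\it Compact semisimple 2-categories}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{DM82} P. Deligne and J.~S. Milne, {\it Tannakian categories}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982, 101--228.

\bibitem{DG70} M. Demazure and P. Gabriel, {\it Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

\bibitem{DR18} C.~L. Douglas and D.~J. Reutter, {\it Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933.

\bibitem{E07} J. Elgueta, {\it Representation theory of 2-groups on Kapranov and Voevodsky's 2-vector spaces}, Adv. Math. 213 (2007), 53--92.

\bibitem{E11} J. Elgueta, {\it On the regular representation of an (essentially) finite 2-group}, Adv. Math. 227 (2011), 170--209; arXiv:0907.0978.

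\bibitem{GK08} N. Ganter and M. Kapranov, {\it Representation and character theory in 2-categories}, Adv. Math. 217 (2008), 2268--2300.

\bibitem{Gr23} D. Green, {\it Tannaka-Krein reconstruction for fusion 2-categories}, arXiv:2309.05591.

\bibitem{HM57} G. Hochschild and G.~D. Mostow, {\it Representations and representative functions of Lie groups}, Ann. of Math. 66 (1957), 495--542.

\bibitem{HZ23} M. Huang and Z.-H. Zhang, {\it Tannaka-Krein duality for finite 2-groups}, arXiv:2305.18151.

\bibitem{JS91} A. Joyal and R. Street, {\it An introduction to Tannaka duality and quantum groups}, in: Category theory (Como, 1990), Lecture Notes in Math. 1488, Springer, 1991, 413--492.

\bibitem{JS93} A. Joyal and R. Street, {\it Braided tensor categories}, Adv. Math. 102 (1993), 20--78.

\bibitem{KV94} M. Kapranov and V. Voevodsky, {\it 2-categories and Zamolodchikov tetrahedra equations}, Proc. Sympos. Pure Math. 56, Part 2, Amer. Math. Soc., 1994, 177--259.

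\bibitem{Ke74} G.~M. Kelly, {\it Doctrinal adjunction}, in: Category Seminar (Sydney, 1972/1973), Lecture Notes in Math. 420, Springer, 1974, 257--280.

\bibitem{SP11} C. Schommer-Pries, {\it The classification of two-dimensional extended topological field theories}, arXiv:1112.1000.

\bibitem{Sc11} I. Schur, {\it \"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. 139 (1911), 155--250.

\bibitem{St23} G. Stefanich, {\it Tannaka duality and 1-affineness}, arXiv:2311.04515.

\bibitem{St80} R. Street, {\it Fibrations in bicategories}, Cahiers Topologie G\'eom. Diff\'erentielle 21 (1980), 111--160.

\end{thebibliography}

\end{document}
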